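\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The inviscid limit of Navier-Stokes equations beneath an elastic plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kukavica and Tuffaha \cite{KT} showed that the Euler equations coupled to an elastic plate are locally well-posed. We derive this system from the corresponding Navier-Stokes system with the no-slip condition, in two and three dimensions, for analytic data of any size and with or without damping in the plate. The viscous solutions exist on a time interval independent of the viscosity $\nu$, and the velocity converges in $L^2$ at the rate $\nu^{1/4}$. This rate is sharp whenever the limiting flow slips along a wall. The proof uses maximal $L^2$ regularity in conormal analytic spaces and does not require solving the Prandtl equations.
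\end{abstract}

\section{Introduction}

We study the vanishing viscosity limit for an incompressible fluid bounded from above by an elastic plate. Let $d\in\{2,3\}$ and $\TT=(\RR/2\pi\ZZ)^{d-1}$. The fluid fills the domain $\Omega_h=\{(x,y):x\in\TT,\ 0<y<h(t,x)\}$, where it solves
\begin{equation}\label{NS}
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=\nu\Delta u,\\
\nabla\cdot u&=0,
\end{aligned}
\end{equation}
and it adheres to the bottom and to the plate:
\begin{equation}\label{BC}
u_{|y=0}=0,\qquad u_{|y=h}=\partial_th\,e_d .
\end{equation}
The plate moves vertically under the stress of the fluid. With $N=(-\nabla_xh,1)$,
\begin{equation}\label{plate}
\partial_t^2h+Lh+f(h)=e_d\cdot\big(pI-\nu(\nabla u+\nabla u^T)\big)_{|y=h}\,N .
\end{equation}
Here
$$
\begin{aligned}
Lh&=\alpha\Delta_x^2h-\beta\Delta_xh-\gamma\Delta_x\partial_th,\\
f(h)&=-c_1\Big(\int_\TT|\nabla_xh|^2\Big)\Delta_xh+c_2\big\{h,\Delta_x^{-2}\{h,h\}\big\},
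\end{aligned}
$$
where $\{a,b\}=\Delta_xa\,\Delta_xb-\nabla_x^2a:\nabla_x^2b$. We fix $\alpha>0$ and $\beta,\gamma,c_1,c_2\ge0$. This covers the linear plate and the plates of Berger and von K\'arm\'an, and no damping is assumed.

As $\nu\to0$, the formal limit is the Euler-plate system. It consists of \eqref{NS} and \eqref{plate} with $\nu=0$, together with
\begin{equation}\label{BC0}
(u_d)_{|y=0}=0,\qquad u_{|y=h}\cdot N=\partial_th .
\end{equation}

For fixed $\nu>0$, the system \eqref{NS}-\eqref{plate} is a basic model of fluid-structure interaction. Weak solutions were constructed in \cite{CDEG,Grandmont}, and strong solutions for this and closely related models are studied in \cite{BdV,GH,BT,SS,BMSS}, among others. The inviscid theory is more recent. Kukavica and Tuffaha \cite{KT} proved local well-posedness of the Euler-plate system in Sobolev spaces; see also \cite{AKT,BKMT}. The question is whether the first system converges to the second.

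The passage from \eqref{BC} to \eqref{BC0} creates a boundary layer in which the velocity changes by order one. Even at a fixed wall the limit is open for general smooth data. Kato \cite{Kato} showed that it is equivalent to the vanishing of the dissipation near the wall, and Grenier \cite{Grenier} showed that boundary layers can be strongly unstable in Sobolev spaces. For analytic data on the half-space, the limit was proved by Sammartino and Caflisch \cite{SC}. Wang, Wang and Zhang \cite{WWZ} gave an energy proof, and Nguyen and Nguyen \cite{NN} gave a proof that avoids Prandtl's expansion. Analyticity is only needed near the wall \cite{Maekawa,KVW,Wang}, and fixed curved walls in the plane are treated in \cite{BNNT}.

Less is known when the boundary is itself an unknown. The limit holds for a stress-free surface \cite{MR}, for a rigid body with Navier's slip condition \cite{PS}, and, together with the low Mach number limit, for a compressible fluid that slips along a viscoelastic structure \cite{LMN}. In these problems the boundary condition does not force a velocity layer of order one. For a rigid body with the no-slip condition, Sueur \cite{Sueur} obtained a conditional result of Kato type. We know of no earlier convergence theorem for an elastic wall with the no-slip condition.

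In this paper, we prove such a theorem for analytic data and short times. There are two obstacles beyond those of a fixed wall. First, the unknown geometry enters the second order terms, which are singular in the layer. Second, the pressure contains the acceleration of the plate (the added mass effect \cite{CGN}), and the plate equation is of fourth order, while a Cauchy-Kovalevskaya argument recovers only one derivative.

\subsection{Formulation on a fixed domain}

Let $\Omega=\TT\times(0,1)$ and $\Gamma=\TT\times\{1\}$. We write vectors as $U=(U_\tau,U_d)$, with $U_\tau$ the horizontal part. Set
$$
\Phi_h(x,z)=(x,zh(t,x)),\qquad A=\nabla\Phi_h,\qquad B=h^{-1}A,\qquad G(h)=h^{-1}A^TA .
$$
As in \cite{IW}, we use the Piola transform
$$
u\circ\Phi_h=BU,\qquad p\circ\Phi_h=P .
$$
It makes the constraints linear:
\begin{equation}\label{adm}
\begin{gathered}
\nabla\cdot U=0,\qquad (U_d)_{|z=0}=0,\qquad (U_d)_{|\Gamma}=\partial_th,\\
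(U_\tau)_{|\partial\Omega}=0\quad\text{if }\nu>0 .
\end{gathered}
\end{equation}
A pair $(U,h)$ that satisfies \eqref{adm} is called \emph{admissible}.

If $u_\tau$ vanishes on the plate, then $\partial_yu\cdot N=\nabla\cdot u=0$ there. The right side of \eqref{plate} is therefore $p-\nu N\cdot\nabla u_d$. Multiplying the momentum equation by $A^T$, we obtain for all $\nu\ge0$
\begin{equation}\label{sys}
\begin{aligned}
G(h)\partial_tU+\cT(U,h)-\nu\cA(h)U+\nabla P&=0,\\
\partial_t^2h+Lh+f(h)-\big(P-\nu\cK(h)U\big)_{|\Gamma}&=0,
\end{aligned}
\end{equation}
where
$$
\begin{gathered}
\cT(U,h)=A^T(\partial_tB)U+B^T\big((U-z\partial_th\,e_d)\cdot\nabla\big)(BU),\\
\cA(h)U=B^T\,\nabla\cdot\big(G^{-1}\nabla(BU)\big),\qquad \cK(h)U=e_d\cdot G^{-1}\nabla(BU)_d .
\end{gathered}
$$
The operator $\nabla\cdot G^{-1}\nabla$ acts on each component. Since $Be_d=e_d$, every $\Psi$ that vanishes at $z=0$ and is vertical on $\Gamma$ satisfies
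\begin{equation}\label{green}
-\int_\Omega\cA(h)U\cdot\Psi=a_h(U,\Psi)-\int_\Gamma\cK(h)U\,\Psi_d,
\end{equation}
with the symmetric form $a_h(U,\Psi)=\sum_i\int_\Omega G^{-1}\nabla(BU)_i\cdot\nabla(B\Psi)_i$. If $h\in W^{2,\infty}$ and $\inf h>0$, this form is $H^1$-coercive on such fields, by Poincar\'e's inequality.

For $\nu>0$, a \emph{strong solution} on $[0,T]$ is a solution of \eqref{adm}-\eqref{sys} with $\inf h>0$ and
$$
U\in H^1_tL^2\cap L^2_tH^2,\quad P\in L^2_tH^1,\quad h\in L^\infty_tH^4,\quad \partial_th\in L^2_t(H^2\cap W^{1,\infty}).
$$

\subsection{Conormal analytic function spaces}

Let $\psi(z)=z(1-z)$, and consider the commuting vector fields
$$
X=(X_1,\dots,X_d)=(\partial_{x_1},\dots,\partial_{x_{d-1}},\psi(z)\partial_z).
$$
For $r>0$ and a Banach space $Y$ of functions on $\Omega$ or on $\TT$, set
$$
\|v\|_{r,Y}=\sum_{\kappa\in\NN^d}\frac{r^{|\kappa|}}{\kappa!}\|X^\kappa v\|_Y .
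$$
Functions on $\TT$ are regarded as independent of $z$. If $v$ is real analytic on $\overline\Omega$, then $\|v\|_{r,H^2}<\infty$ for small $r$. These norms also allow thin layers such as $e^{-z/\sqrt\nu}$, with $r$ independent of $\nu$. Conormal analytic norms are used in \cite{WWZ,NN,KVW,IKS}.

\subsection{Main results}

Let $h_0>0$ and $h_1$ be real analytic on $\TT$. Let $U_0$ satisfy $\|U_0\|_{r,H^2}<\infty$ for some $r>0$, and
\begin{equation}\label{data0}
\nabla\cdot U_0=0,\qquad (U_{0,d})_{|z=0}=0,\qquad (U_{0,d})_{|\Gamma}=h_1 .
\end{equation}
For $0<\nu\le1$, let $U_0^\nu$ satisfy \eqref{data0}, the no-slip condition $(U^\nu_{0,\tau})_{|\partial\Omega}=0$, and
\begin{equation}\label{data}
\|U_0^\nu-U_0\|_{r,L^2}+\sqrt\nu\,\|U_0^\nu-U_0\|_{r,H^1}\le M_0\nu^{1/4}
\end{equation}
for some constant $M_0$. If $U_0$ does not slip, we may take $U_0^\nu=U_0$. In general, \eqref{data} allows an initial layer of amplitude one and thickness $\sqrt\nu$. The corrector \eqref{corr} below provides such data for every $U_0$, after decreasing $r$. No further compatibility condition is imposed.

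\begin{theorem}\label{theo-main}
There are $T,r_*,C>0$, independent of $\nu$, such that the following holds. The Euler-plate system has a solution $(U^0,P^0,h^0)$ on $[0,T]$ with $(U^0,h^0,\partial_th^0)_{|t=0}=(U_0,h_0,h_1)$. For each $\nu\in(0,1]$, the viscous system has a unique strong solution $(U^\nu,P^\nu,h^\nu)$ on $[0,T]$ with data $(U_0^\nu,h_0,h_1)$. For $t\in[0,T]$ we have $h^0,h^\nu\ge h_0/2$,
$$
\|U^0\|_{r_*,H^2}+\|h^0\|_{r_*,H^4}+\|U^\nu\|_{L^\infty}\le C,
$$
and
\begin{equation}\label{main-est}
\begin{aligned}
\|U^\nu-U^0\|_{r_*,L^2}+\sqrt\nu\,\|U^\nu-U^0\|_{r_*,H^1}&\le C\nu^{1/4},\\
\|h^\nu-h^0\|_{r_*,H^4}+\|\partial_th^\nu-\partial_th^0\|_{r_*,H^2}&\le C\nu^{1/4}.
\end{aligned}
\end{equation}
Moreover, $\|P^\nu-P^0\|_{L^2(0,T;H^1)}\le C\nu^{1/4}$.
\end{theorem}

\begin{theorem}\label{theo-limit}
Let $u^\nu$ and $u^0$ be the corresponding physical velocities. For $t\in[0,T]$ and $2\le q<\infty$,
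$$
\|u^\nu\circ\Phi_{h^\nu}-u^0\circ\Phi_{h^0}\|_{L^q(\Omega)}\le C\nu^{\frac1{2q}},\qquad
\nu\int_{\Omega_{h^\nu}}|\nabla u^\nu|^2\le C\sqrt\nu .
$$
Let $S(t)=\int_{\partial\Omega}|u^0_\tau\circ\Phi_{h^0}|^2\,dx$ measure the slip of the limiting flow. Then, for some $c>0$ independent of $\nu$ and $t$,
$$
\begin{gathered}
\|u^\nu\circ\Phi_{h^\nu}-u^0\circ\Phi_{h^0}\|_{L^2(\Omega)}\ge cS(t)\nu^{1/4},\\
\nu\int_{\Omega_{h^\nu}}|\nabla u^\nu|^2\ge cS(t)^2\sqrt\nu-C\nu .
\end{gathered}
$$
\end{theorem}

Neither the velocity nor the initial deformation is assumed small. We do not claim that the rates for the plate and for the pressure are sharp.

Let us describe the proof. We subtract from $U^\nu$ the Euler flow and an explicit corrector. The corrector is of the kind used by Kato \cite{Kato}, but has thickness $\sqrt\nu$. It leaves an error of size $\nu^{1/4}$ in $L^2$. Maximal $L^2$ regularity then bounds the remainder by $\nu^{1/4}$ in $L^2$, and its gradient by $\nu^{-1/4}$. The product of these two sizes is one, so the remainder is bounded in $L^\infty$. This is enough to close the nonlinear estimates, although the remainder need not be small in $L^\infty$. The same maximal regularity absorbs the change of the geometry.

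To handle the added mass, we couple finitely many modes of the plate to the fluid, as a lid that has inertia but no stiffness. The remaining modes and the elastic forces are then a small perturbation.

Section \ref{sec-spaces} collects the properties of the analytic norms. Section \ref{sec-linear} treats the linear problem, uniformly in $\nu\in[0,1]$. In Section \ref{sec-proof}, a single fixed point argument produces both the inviscid and the viscous solutions.

\section{Analytic function spaces}\label{sec-spaces}

\subsection{Analytic spaces}

The cases $\nu>0$ and $\nu=0$ are treated together, with the notation
$$
\begin{array}{llll}
\cH=L^2(0,1;H^2(\TT)),&\cH_\infty=L^\infty(0,1;H^2(\TT)),&\varepsilon=\nu^{1/4}&\text{if }0<\nu\le1,\\[2pt]
\cH=H^2(\Omega),&\cH_\infty=H^2(\Omega),&\varepsilon=1&\text{if }\nu=0 .
\end{array}
$$
Let $\cH^m$ be the space of functions whose derivatives of order at most $m$ lie in $\cH$. In both cases $\cH_\infty$ is an algebra, $\cH_\infty\cdot\cH\subset\cH$, and $H^2(\TT)\subset\cH_\infty\subset\cH$. The trace theorem and the one-dimensional Sobolev inequality give
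\begin{equation}\label{agmon}
\|v_{|\Gamma}\|_{H^{5/2}}\lesssim\|v\|_{\cH^1},\qquad
\|v\|_{\cH_\infty}\lesssim\varepsilon^{-1}\big(\|v\|_\cH+\sqrt\nu\,\|v\|_{\cH^1}\big).
\end{equation}

Fix $\theta_0\in(0,1/10]$ such that $h_0$ and $1/h_0$ extend holomorphically to $|\Im x_i|<2\theta_0$. Given $0<\rho_0\le\theta_0/2$ and $\lambda\ge1$, we work on the time interval $[0,1/\lambda]$ and set
$$
\rho(t)=\rho_0e^{-\lambda t},\qquad v_\kappa=\frac{\rho(t)^{|\kappa|}}{\kappa!}X^\kappa v,\qquad\jb\kappa=1+|\kappa| .
$$
We use four norms:
$$
\begin{gathered}
|v|_{0,Y}=\sum_\kappa\|v_\kappa\|_{L^\infty_tY},\qquad
|v|_{p,Y}=\sum_\kappa\jb\kappa\|v_\kappa\|_{L^p_tY}\quad(p=2,\infty),\\
|v|_{*,Y}=|v|_{0,Y}+\sqrt\lambda\,|v|_{2,Y}.
\end{gathered}
$$
The symbol $|\cdot|_{\bullet,Y}$ stands for any one of them. Implicit constants may depend on $h_0$, $\rho_0$ and the coefficients of the plate, but never on $\nu$ or $\lambda$. From the definitions and the identity
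\begin{equation}\label{shift}
(X_iv)_\kappa=(\kappa_i+1)\rho^{-1}v_{\kappa+e_i},
\end{equation}
we get
\begin{equation}\label{basic}
|v|_{2,Y}\le\lambda^{-1/2}|v|_{*,Y},\qquad|v|_{*,Y}\le2|v|_{\infty,Y},\qquad|Xv|_{0,Y}\lesssim|v|_{\infty,Y}.
\end{equation}

Because the radius decreases, integration in time gains a conormal derivative. This is the usual Cauchy-Kovalevskaya mechanism \cite{Nishida,Chemin}.

\begin{lemma}\label{lem-gain}
Suppose that $\|X^\kappa v(t)\|_Y\le\int_0^t\|X^\kappa w(t')\|_{Y'}\,dt'$ for all $\kappa$ and $t$. Then
$$
|v|_{\infty,Y}+|Xv|_{*,Y}\lesssim\lambda^{-1/2}|w|_{2,Y'} .
$$
\end{lemma}

\begin{proof}
We have $\|v_\kappa(t)\|_Y\le\int_0^te^{-\lambda|\kappa|(t-t')}\|w_\kappa(t')\|_{Y'}\,dt'$. As $t\le1/\lambda$, the inequalities of Cauchy-Schwarz and Young give
$$
\|v_\kappa\|_{L^\infty_tY}\le\lambda^{-1/2}\|w_\kappa\|_{L^2_tY'},\qquad
\|v_\kappa\|_{L^2_tY}\le\frac2{\lambda\jb\kappa}\|w_\kappa\|_{L^2_tY'}.
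$$
Sum over $\kappa$ and use \eqref{shift}.
\end{proof}

\subsection{The conormal flow}

The flow of $\psi\partial_z$ and its Jacobian are
$$
z_s=\frac{ze^s}{1-z+ze^s},\qquad j=\partial_zz_s=\frac{e^s}{(1-z+ze^s)^2},
$$
and $\psi(z_s)=j\psi(z)$. For complex $|s|\le1/10$ and $z\in[0,1]$, these functions are holomorphic in $s$ and smooth in $z$, and
\begin{equation}\label{sector}
|z_s-z|\le\tfrac12\min(z,1-z),\qquad|j-1|\le\tfrac12 .
\end{equation}
For real $\theta=(\theta_\tau,s)$, put $v^\theta(x,z)=v(x+\theta_\tau,z_s)$. Then $\partial_\theta^\kappa v^\theta=(X^\kappa v)^\theta$. If one of the norms of $v$ is finite, Taylor's formula gives $v^\theta=\sum_\kappa\theta^\kappa X^\kappa v/\kappa!$ in $L^2$ for small $\theta$.

We extend the four norms to power series $w(\theta)=\sum_\kappa w^{(\kappa)}\theta^\kappa$ by using $\rho^{|\kappa|}w^{(\kappa)}$ in place of $v_\kappa$. Thus $v$ and $v^\theta$ have the same norms.

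\begin{lemma}\label{lem-op}
Let $R(\theta):Y\to Y'$ be time-independent operators, holomorphic on $|\theta_i|<\theta_0$, with norm at most one. Then
$$
|R(\theta)w(\theta)|_{\bullet,Y'}\lesssim|w(\theta)|_{\bullet,Y}.
$$
\end{lemma}

\begin{proof}
Cauchy's estimate gives $\rho^{|\mu|}\|R^{(\mu)}\|\le2^{-|\mu|}$. Insert this into the product formula for power series, and use $\jb\kappa\le\jb\mu\jb{\kappa-\mu}$.
\end{proof}

Since $\partial_zv^\theta=j(\partial_zv)^\theta$, the lemma shows that $|v|_{\bullet,\cH^m}$ is equivalent to $\sum_{|\mu|\le m}|\partial^\mu v|_{\bullet,\cH}$. We use this without further comment.

Next, we write the normal transport as a multiple of $\psi\partial_z$, as is done at a fixed wall in \cite{NN}. Here the relevant velocity is the one relative to the moving coordinates:
$$
(U_d-z\partial_th)\,\partial_z=\mathfrak m(U,h)\,X_d,\qquad\mathfrak m(U,h)=\frac{U_d-z\partial_th}{\psi}.
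$$

\begin{lemma}\label{lem-hardy}
If $(U,h)$ satisfies the first line of \eqref{adm}, then
$$
|\mathfrak m(U,h)|_{\bullet,Y}\lesssim|XU|_{\bullet,Y}+|\partial_th|_{\bullet,H^2}\qquad\text{for }Y=\cH,\ \cH_\infty .
$$
\end{lemma}

\begin{proof}
If $w$ vanishes at $z=0$ and $z=1$, then $w/\psi=\mathcal I\partial_zw$, where
$$
\mathcal Iv(z)=\int_0^1\big[v(\sigma z)-v(1-\sigma(1-z))\big]\,d\sigma .
$$
By Minkowski's inequality, $\mathcal I$ is bounded on $\cH$ and on $\cH_\infty$. Take $w=(U_d-z\partial_th)^\theta$. This gives
$$
\mathfrak m^\theta=-j^{-1}\,\mathcal I\big(j\,(\nabla_x\cdot U_\tau+\partial_th)^\theta\big),
$$
and Lemma \ref{lem-op} applies.
\end{proof}

\begin{lemma}\label{lem-lift}
There is a linear operator $\cW$, acting on functions $k(x)$ of mean zero, such that $\nabla\cdot\cW k=0$, $(\cW k)_{|z=0}=0$, $(\cW k)_{|\Gamma}=ke_d$, and
$$
|\cW k|_{\bullet,\cH^m}\lesssim|k|_{\bullet,H^{m+3/2}},\qquad m=0,1,2.
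$$
\end{lemma}

\begin{proof}
For $\xi\in\ZZ^{d-1}\setminus\{0\}$, let
$$
\varphi_\xi(z)=z^2(3-2z)\big(1+|\xi|(1-z)\big)e^{-|\xi|(1-z)} .
$$
Then $\varphi_\xi(1)=1$ and $\varphi_\xi(0)=\varphi_\xi'(0)=\varphi_\xi'(1)=0$. The field
$$
\cW k=\sum_{\xi\ne0}\hat k(\xi)e^{i\xi\cdot x}\big(i\xi|\xi|^{-2}\varphi_\xi'(z),\ \varphi_\xi(z)\big)
$$
is divergence-free and has the stated traces. We have $(\cW k)^\theta=R(s)k^\theta$, where $R(s)$ is given by the same formula with $z_s$ in place of $z$. By \eqref{sector}, for complex $|s|\le\theta_0$,
$$
\big|\partial_z^l[\varphi_\xi(z_s)]\big|+|\xi|^{-1}\big|\partial_z^l[\varphi'_\xi(z_s)]\big|\lesssim|\xi|^le^{-|\xi|(1-z)/4},\qquad l\le4.
$$
Hence $R(s)$ is uniformly bounded from $H^{m+3/2}(\TT)$ to $H^{m+2}(\Omega)\subset\cH^m$. We conclude by Lemma \ref{lem-op}.
\end{proof}

\subsection{Bilinear estimates}

A boundary layer has size $\varepsilon$ in $\cH$ and size one in $\cH_\infty$. Accordingly, we set
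$$
\tn v=\varepsilon^{-1}|v|_{*,\cH}+|v|_{0,\cH_\infty}.
$$

\begin{lemma}\label{lem-prod}
If multiplication is bounded from $Y_1\times Y_2$ to $Y_3$, then
\begin{equation}\label{prod1}
|vw|_{p,Y_3}\lesssim|v|_{\infty,Y_1}|w|_{p,Y_2}\quad(p=2,\infty),\qquad|vw|_{*,Y_3}\lesssim|v|_{*,Y_1}|w|_{*,Y_2}.
\end{equation}
In addition,
\begin{equation}\label{prod2}
\tn{vw}\lesssim\tn v\,\tn w,\qquad\tn{vw}\lesssim|v|_{*,\cH_\infty}\tn w .
\end{equation}
\end{lemma}

\begin{proof}
Leibniz's rule reads $(vw)_\kappa=\sum_{\mu\le\kappa}v_\mu w_{\kappa-\mu}$. It gives $|vw|_{0,Y_3}\lesssim|v|_{0,Y_1}|w|_{0,Y_2}$. Together with $\jb\kappa\le\jb\mu\jb{\kappa-\mu}$, it gives the first bound in \eqref{prod1}.

For the other bounds, use $\jb\kappa\le\jb\mu+\jb{\kappa-\mu}$, and in each term place the factor that carries the weight in $L^2_t$. This proves the second bounds in \eqref{prod1} and \eqref{prod2}. If we also place that factor in $\cH$, and the other one in $\cH_\infty$, we get
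$$
|vw|_{2,\cH}\lesssim|v|_{2,\cH}|w|_{0,\cH_\infty}+|v|_{0,\cH_\infty}|w|_{2,\cH}.
$$
This proves the first bound in \eqref{prod2}.
\end{proof}

\section{The Stokes-plate problem}\label{sec-linear}

Write $G_0=G(h_0)$, $\cA_0=\cA(h_0)$ and $\cK_0=\cK(h_0)$. In this section we solve
\begin{equation}\label{lin}
\begin{aligned}
G_0\partial_tV-\nu\cA_0V+\nabla Q&=F,\\
\partial_t^2\eta+L\eta-(Q-\nu\cK_0V)_{|\Gamma}&=g,
\end{aligned}
\end{equation}
for an admissible pair $(V,\eta)$ with $(V,\eta,\partial_t\eta)_{|t=0}=(V_0,0,0)$. We always assume that $V_0$ is divergence-free and vanishes on $\partial\Omega$, and that $V_0=0$ if $\nu=0$. The norms for the fluid, the plate and the initial data are
$$
\begin{aligned}
\|(V,Q)\|_{\rm fl}&=|\partial_tV|_{2,\cH}+\nu|V|_{2,\cH^2}+\sqrt\nu\,|V|_{\infty,\cH^1}+|Q|_{2,\cH^1}\\
&\quad+|V|_{\infty,\cH}+|XV|_{*,\cH},\\
\|\eta\|_{\rm pl}&=|\partial_t^2\eta+L\eta|_{2,H^{5/2}},\\
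\|V_0\|_{\rm in}&=\|V_0\|_{2\rho_0,\cH}+\sqrt\nu\,\|V_0\|_{2\rho_0,\cH^1}.
\end{aligned}
$$
Lemma \ref{lem-gain}, applied to $V-V_0$, controls the last two terms of the fluid norm:
\begin{equation}\label{lasttwo}
|V|_{\infty,\cH}+|XV|_{*,\cH}\lesssim\|V_0\|_{\rm in}+|\partial_tV|_{2,\cH}.
\end{equation}
The main result of the section is the following.

\begin{proposition}\label{prop-lin}
There is $\bar\rho\in(0,\theta_0/2]$, depending only on $h_0$, with the following property. For each $\rho_0\le\bar\rho$ there are $\lambda_0,C_0$ such that, for all $\nu\in[0,1]$ and $\lambda\ge\lambda_0$, the problem \eqref{lin} has a solution that depends linearly on $(F,g,V_0)$ and satisfies
$$
\|(V,Q)\|_{\rm fl}+\|\eta\|_{\rm pl}\le C_0\big(|F|_{2,\cH}+|g|_{2,H^{5/2}}+\|V_0\|_{\rm in}\big).
$$
\end{proposition}

\subsection{The plate equation}

\begin{lemma}\label{lem-plate}
Let $\ell$ have mean zero, and let $\partial_t^2\eta+L\eta=\ell$ with zero Cauchy data. Then
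$$
|\eta|_{\infty,H^{9/2}}+|\partial_t\eta|_{\infty,H^{5/2}}+|\eta|_{*,H^{11/2}}+|\partial_t\eta|_{*,H^{7/2}}\lesssim\lambda^{-1/2}|\ell|_{2,H^{5/2}}.
$$
In particular, $|L\eta|_{2,H^{3/2}}\lesssim\lambda^{-1}|\ell|_{2,H^{5/2}}$.
\end{lemma}

\begin{proof}
The zero mode of $\eta$ vanishes. Since $\gamma\ge0$, the other modes obey
$$
\big(|\partial_t\hat\eta|^2+(\alpha|\xi|^4+\beta|\xi|^2)|\hat\eta|^2\big)^{1/2}\le\int_0^t|\hat\ell|\,dt' .
$$
Since $\alpha>0$, it follows that
$$
\|X^\kappa\eta\|_{H^{9/2}}+\|X^\kappa\partial_t\eta\|_{H^{5/2}}\lesssim\int_0^t\|X^\kappa\ell\|_{H^{5/2}}\,dt',
$$
uniformly in $\kappa$. Apply Lemma \ref{lem-gain} and \eqref{basic}.
\end{proof}

\subsection{A lid with finitely many modes}

Let $M\ge1$, and let $\Pi$ be the projection of $L^2(\TT)$ onto the modes $|\xi|\le M$, including $\xi=0$. Consider the auxiliary problem
\begin{equation}\label{lid}
\begin{gathered}
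G_0\partial_tV-\nu\cA_0V+\nabla Q=F,\qquad\nabla\cdot V=0,\qquad V_{|t=0}=V_0,\\
(V_d)_{|z=0}=0,\qquad(V_d)_{|\Gamma}=b,\qquad(V_\tau)_{|\partial\Omega}=0\ \text{ if }\nu>0,\\
\partial_tb=\Pi\big((Q-\nu\cK_0V)_{|\Gamma}+g\big).
\end{gathered}
\end{equation}
Here $b(0)=0$, so that $b=\Pi b$. By incompressibility, $b$ has mean zero. Thus the zero mode of the last equation fixes the additive constant in $Q$.

\begin{lemma}\label{lem-lid}
Let $\lambda\ge M^{3/2}$. For $F\in L^2_t\cH$, $g\in L^2_tH^{5/2}$ and $V_0\in\cH^1$, the problem \eqref{lid} has a unique solution for which the left side below is finite. For every $\sigma\ge0$,
\begin{equation}\label{lid-est}
\begin{aligned}
&\|e^{-\sigma t}\partial_tV\|_{L^2_t\cH}+\nu\|e^{-\sigma t}V\|_{L^2_t\cH^2}+\sqrt\nu\,\|e^{-\sigma t}V\|_{L^\infty_t\cH^1}+\|e^{-\sigma t}Q\|_{L^2_t\cH^1}\\
&\qquad\le C\big(\|e^{-\sigma t}F\|_{L^2_t\cH}+\|e^{-\sigma t}g\|_{L^2_tH^{5/2}}+\sqrt\nu\,\|V_0\|_{\cH^1}\big).
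\end{aligned}
\end{equation}
The constant $C$ depends only on $h_0$.
\end{lemma}

\begin{proof}
{\em Case 1: $\nu>0$.} Let $\mathcal V$ be the space of divergence-free $\Psi\in H^1(\Omega)$ with $\Psi_{|z=0}=0$ and $\Psi_{|\Gamma}=\zeta e_d$, where $\zeta=\Pi\zeta$. Let $\overline{\mathcal V}$ be its completion for the inner product
$$
\langle V,\Psi\rangle=\int_\Omega G_0V\cdot\Psi+\int_\Gamma V_d\Psi_d .
$$
By \eqref{green}, the weak form of \eqref{lid} is
\begin{equation}\label{weak}
\langle\partial_tV,\Psi\rangle+\nu a_{h_0}(V,\Psi)=\int_\Omega F\cdot\Psi+\int_\Gamma g\Psi_d,\qquad\Psi\in\mathcal V.
\end{equation}
The form $a_{h_0}$ is symmetric and coercive, uniformly in $M$. By the spectral theorem, \eqref{weak} has a unique solution $V\in H^1_t\overline{\mathcal V}\cap C_t\mathcal V$ with $V(0)=V_0$, and
$$
\langle\partial_tV,\partial_tV\rangle+\frac\nu2\frac d{dt}a_{h_0}(V,V)=\int_\Omega F\cdot\partial_tV+\int_\Gamma g\,\partial_tb .
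$$
Multiply by $e^{-2\sigma t}$ and integrate. The derivative of the weight gives a term of favorable sign, so
\begin{equation}\label{lid1}
\begin{aligned}
&\|e^{-\sigma t}\partial_tV\|_{L^2_tL^2}+\|e^{-\sigma t}\partial_tb\|_{L^2_tL^2}+\sqrt\nu\,\|e^{-\sigma t}V\|_{L^\infty_tH^1}\\
&\qquad\le C\big(\|e^{-\sigma t}F\|_{L^2_tL^2}+\|e^{-\sigma t}g\|_{L^2_tL^2}+\sqrt\nu\,\|V_0\|_{H^1}\big).
\end{aligned}
\end{equation}

We recall the regularity theorem for the stationary Stokes system \cite{Cattabriga}, applied in the smooth domain $\Omega_{h_0}$. If $v\in H^1$ is a weak solution of $-\Delta v+\nabla\pi=\phi$, $\nabla\cdot v=0$, then
$$
\|v\|_{H^2}+\|\nabla\pi\|_{L^2}\le C\big(\|\phi\|_{L^2}+\|v\|_{H^{3/2}(\partial\Omega_{h_0})}\big).
$$
Restrict \eqref{weak} to test functions that vanish on $\partial\Omega$, and undo the Piola transform. For almost every $t$ we obtain a pressure $Q$ such that the first equation of \eqref{lid} holds and
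\begin{equation}\label{lid2}
\nu\|V\|_{H^2}+\|\nabla Q\|_{L^2}\le C\big(\|F\|_{L^2}+\|\partial_tV\|_{L^2}+\nu\|b\|_{H^{3/2}}\big).
\end{equation}
Since $b(0)=0$, $b=\Pi b$ and $t\le1/\lambda\le M^{-3/2}$,
$$
\|e^{-\sigma t}b\|_{L^2_tH^{3/2}}\le C\|e^{-\sigma t}\partial_tb\|_{L^2_tL^2}.
$$
Taking $\Psi=\cW\zeta$ in \eqref{weak} gives the nonzero modes of the last equation of \eqref{lid}. We choose the constant in $Q$ so that the zero mode holds as well. Then $|\int_\Gamma Q|\le C(\nu\|V\|_{H^2}+\|g\|_{L^2})$.

These bounds prove \eqref{lid-est} with $H^m(\Omega)$ in place of $\cH^m$, and $L^2(\TT)$ in place of $H^{5/2}$. Any solution in this class satisfies \eqref{weak}, so it is unique.

It remains to add two derivatives in $x$. A difference quotient of $(V,Q)$ in $x$ solves \eqref{lid} again, because $\Pi$ commutes with translations. Its sources contain the additional terms in which the quotient falls on $G_0$, $\nu\cA_0$ or $\nu\cK_0$. These terms are bounded by $\|\partial_tV\|_{L^2}+\nu\|V\|_{H^2}$, which is already controlled. This gives one derivative, and a repetition gives \eqref{lid-est}.

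\medskip
{\em Case 2: $\nu=0$.} Now $\partial_tV=G_0^{-1}(F-\nabla Q)$, and \eqref{lid} is equivalent to
$$
\int_\Omega G_0^{-1}(\nabla Q-F)\cdot\nabla\phi+\int_\Gamma\Pi(Q+g)\,\phi=0\qquad\text{for all }\phi\in H^1(\Omega),
$$
for almost every $t$. Since $\Pi$ retains the mean, the bilinear form is coercive on $H^1(\Omega)$, uniformly in $M$. The Lax-Milgram lemma gives a unique $Q$, with $\|Q\|_{H^1}\le C(\|F\|_{L^2}+\|g\|_{L^2})$. Regularity for the Neumann problem gives, for $l=1,2$,
$$
\begin{aligned}
\|Q\|_{H^{l+1}}&\le C\big(\|F\|_{H^l}+\|\Pi(Q+g)\|_{H^{l-1/2}(\Gamma)}+\|Q\|_{L^2}\big)\\
&\le C\big(\|F\|_{H^l}+\|g\|_{H^{l-1/2}}+\|Q\|_{H^l}\big).
\end{aligned}
$$
Hence $\|\partial_tV\|_{H^2}+\|Q\|_{H^3}\le C(\|F\|_{H^2}+\|g\|_{H^{3/2}})$ for almost every $t$, which implies \eqref{lid-est}.
\end{proof}

\subsection{Maximal regularity in analytic spaces}

The field $\psi\partial_z$ commutes neither with the divergence nor with the gradient. Instead of computing commutators, we transport the whole problem by the conormal flow. This is a version of the parameter trick of \cite{Angenent,EPS}.

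\begin{lemma}\label{lem-lid-an}
There is $\bar\rho\in(0,\theta_0/2]$, depending only on $h_0$, such that for $\rho_0\le\bar\rho$ and $\lambda\ge M^{3/2}$ the solution of \eqref{lid} satisfies
$$
\|(V,Q)\|_{\rm fl}\lesssim|F|_{2,\cH}+|g|_{2,H^{5/2}}+\|V_0\|_{\rm in}.
$$
The implicit constant is independent of $M$.
\end{lemma}

\begin{proof}
Let $D={\rm diag}(j,\dots,j,1)$ and $\tilde D={\rm diag}(1,\dots,1,j)$. For small real $\theta$, put $Z=DV^\theta$. Then
$$
\nabla\cdot Z=j(\nabla\cdot V)^\theta,\qquad\tilde D(\nabla Q)^\theta=\nabla Q^\theta,\qquad(Z_d)_{|\Gamma}=b^\theta .
$$
Consequently, $(V,Q)$ solves \eqref{lid} if and only if $(Z,Q^\theta)$ solves \eqref{lid} with $(F,g,V_0)$ replaced by
\begin{equation}\label{pulled}
\Big(\tilde DF^\theta+R_0(\theta)\partial_tZ+\nu R_2(\theta)Z,\quad g^\theta+\nu(R_1(\theta)Z)_{|\Gamma},\quad DV_0^\theta\Big).
\end{equation}
Here
$$
R_0=G_0-\tilde DG_0^\theta D^{-1},\quad R_1Z=\cK_0Z-(\cK_0V)^\theta,\quad R_2Z=\tilde D(\cA_0V)^\theta-\cA_0Z .
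$$
Each $R_l$ is a differential operator of order $l$ in $Z$. Its coefficients are smooth on $\overline\Omega$, are holomorphic for $|\theta_i|\le\theta_0$, and vanish at $\theta=0$.

We first solve the transformed problem in formal power series $\sum Z^{(\kappa)}\theta^\kappa$ and $\sum Q^{(\kappa)}\theta^\kappa$. Since $R_l(0)=0$, the pair $(Z^{(\kappa)},Q^{(\kappa)})$ solves a problem of the form \eqref{lid} whose sources involve only earlier coefficients. Its initial value is a Taylor coefficient of $DV_0^\theta$, so it is divergence-free and vanishes on $\partial\Omega$. Lemma \ref{lem-lid} thus determines all coefficients recursively.

Let $n_\kappa$ be $\rho_0^{|\kappa|}$ times the left side of \eqref{lid-est} for $(Z^{(\kappa)},Q^{(\kappa)})$, with $\sigma=\lambda|\kappa|$. Let $\bar n_\kappa$ be $\rho_0^{|\kappa|}$ times the right side, for the $\kappa$-th coefficient of $(\tilde DF^\theta,g^\theta,DV_0^\theta)$. We use Cauchy's estimate for $R_l$, the trace bound in \eqref{agmon}, and $e^{-\lambda|\kappa|t}\le e^{-\lambda|\kappa-\mu|t}$. This gives
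$$
n_\kappa\le\bar n_\kappa+C\sum_{0\ne\mu\le\kappa}(\rho_0/\theta_0)^{|\mu|}\,n_{\kappa-\mu},
$$
with $C$ depending only on $h_0$. Choose $\bar\rho$ so that $C\sum_{\mu\ne0}\jb\mu(\bar\rho/\theta_0)^{|\mu|}\le1/2$. Multiply by $\jb\kappa$, sum over $|\kappa|\le J$, absorb the last term, and let $J\to\infty$. By Lemma \ref{lem-op},
$$
\sum_\kappa\jb\kappa n_\kappa\le2\sum_\kappa\jb\kappa\bar n_\kappa\lesssim|F|_{2,\cH}+|g|_{2,H^{5/2}}+\|V_0\|_{\rm in}.
$$

The series therefore converge, in the spaces of Lemma \ref{lem-lid}, for $|\theta_i|\le\rho_0/e$. For small real $\theta$ their sums solve the transformed problem. Undoing the change of variables gives a solution of \eqref{lid}, which equals $(V,Q)$ by uniqueness. Thus
$$
V^\theta=D^{-1}\sum_\kappa Z^{(\kappa)}\theta^\kappa,\qquad Q^\theta=\sum_\kappa Q^{(\kappa)}\theta^\kappa .
$$
The estimate follows from Lemma \ref{lem-op} and \eqref{lasttwo}.
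\end{proof}

\subsection{The coupled problem}

\begin{proof}[Proof of Proposition \ref{prop-lin}]
We take the load on the plate as the unknown. In this proof, implicit constants are independent of $M$, and $\lambda\ge M^{3/2}$.

Let $\ell$ have mean zero and $|\ell|_{2,H^{5/2}}<\infty$. Let $\eta$ be as in Lemma \ref{lem-plate}, and set
$$
k=\partial_t\eta-\int_0^t\Pi\ell\,dt',\qquad\text{so that}\qquad\partial_tk=(1-\Pi)\ell-L\eta .
$$
The operator $1-\Pi$ has norm at most $M^{-1}$ from $H^{5/2}$ to $H^{3/2}$. Hence Lemmas \ref{lem-gain} and \ref{lem-plate} give
$$
|\partial_tk|_{2,H^{3/2}}+|k|_{\infty,H^{5/2}}+|k|_{2,H^{7/2}}\lesssim(M^{-1}+\lambda^{-1/2})|\ell|_{2,H^{5/2}} .
$$
The function $k$ has mean zero and vanishes at $t=0$. By Lemma \ref{lem-lift} and \eqref{lasttwo},
\begin{equation}\label{small-lift}
\|(\cW k,0)\|_{\rm fl}\lesssim(M^{-1}+\lambda^{-1/2})|\ell|_{2,H^{5/2}} .
\end{equation}

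Let $(\tilde V,Q)$, with $b=(\tilde V_d)_{|\Gamma}$, solve \eqref{lid} with the data
$$
\big(F-G_0\partial_t\cW k+\nu\cA_0\cW k,\quad g-\nu(\cK_0\cW k)_{|\Gamma},\quad V_0\big).
$$
Define
$$
V=\tilde V+\cW k,\qquad\ell^+=(Q-\nu\cK_0V)_{|\Gamma}+g .
$$
Then $(V,Q)$ satisfies the first equation of \eqref{lin}, and $\partial_tb=\Pi\ell^+$. In particular $\ell^+$ has mean zero. Lemma \ref{lem-lid-an}, \eqref{small-lift} and \eqref{agmon} yield
$$
\begin{aligned}
\|(V,Q)\|_{\rm fl}+|\ell^+|_{2,H^{5/2}}&\lesssim|F|_{2,\cH}+|g|_{2,H^{5/2}}+\|V_0\|_{\rm in}\\
&\quad+(M^{-1}+\lambda^{-1/2})|\ell|_{2,H^{5/2}} .
\end{aligned}
$$
The map $(\ell,F,g,V_0)\mapsto\ell^+$ is linear. Choose $M$ large, and then $\lambda_0\ge M^{3/2}$ large. For $\lambda\ge\lambda_0$, the map $\ell\mapsto\ell^+$ is then a contraction with constant $1/2$. Its fixed point depends linearly on the data and obeys the stated bound.

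At the fixed point, the second equation of \eqref{lin} holds. Moreover,
$$
(V_d)_{|\Gamma}=b+k=\int_0^t\Pi\ell\,dt'+k=\partial_t\eta,
$$
so $(V,\eta)$ is admissible.
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

\subsection{Nonlinear iteration}

We show that an approximate solution with error $O(\varepsilon)$ is within $O(\varepsilon)$ of an exact one.

\begin{proposition}\label{prop-nl}
Let $\rho_0\le\bar\rho$ and $K\ge1$. There is $\lambda_1$ such that the following holds for all $\lambda\ge\lambda_1$ and $\nu\in[0,1]$. Let $(U^a,h^a)$ be admissible, with $h^a(0)=h_0$ and
\begin{equation}\label{hyp1}
|U^a|_{\infty,\cH_\infty}+|XU^a|_{\infty,\cH_\infty}+|\partial_tU^a|_{2,\cH}+\nu|U^a|_{2,\cH^2}+|\partial_th^a|_{\infty,H^5}\le K.
\end{equation}
Let $E_1,E_2$ be the left sides of \eqref{sys} evaluated at $(U^a,P^a,h^a)$. Let $V_0$ be as in Section \ref{sec-linear}, and assume
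\begin{equation}\label{hyp2}
|E_1|_{2,\cH}+|E_2|_{2,H^{5/2}}+\|V_0\|_{\rm in}\le K\varepsilon .
\end{equation}
Then \eqref{adm}-\eqref{sys} has a solution $(U,P,h)=(U^a+V,P^a+Q,h^a+\eta)$ on $[0,1/\lambda]$, with $(V,\eta,\partial_t\eta)_{|t=0}=(V_0,0,0)$, $h\ge h_0/2$, and
\begin{equation}\label{ball}
\|(V,Q)\|_{\rm fl}+\|\eta\|_{\rm pl}\le2C_0K\varepsilon .
\end{equation}
\end{proposition}

\begin{proof}
In this proof, implicit constants may depend on $K$. Set
$$
\begin{aligned}
\mathcal N_1(U,h)&=(G(h)-G_0)\partial_tU-\nu(\cA(h)-\cA_0)U+\cT(U,h),\\
\mathcal N_2(U,h)&=\nu\big((\cK(h)-\cK_0)U\big)_{|\Gamma}+f(h).
\end{aligned}
$$
We must solve \eqref{lin} with
\begin{equation}\label{sources}
\begin{aligned}
F&=-E_1-\mathcal N_1(U,h)+\mathcal N_1(U^a,h^a),\\
g&=-E_2-\mathcal N_2(U,h)+\mathcal N_2(U^a,h^a).
\end{aligned}
\end{equation}

Let $\mathcal S$ be the set of $(V,Q,\eta)$ satisfying \eqref{ball}, with $(V,\eta)$ admissible and $\eta(0)=\partial_t\eta(0)=0$. Such $\eta$ have mean zero. The set $\mathcal S$ is complete and contains $0$. We write $\delta$ for the difference of a quantity at two points of $\mathcal S$, and put $\mathfrak d=\|(\delta V,\delta Q)\|_{\rm fl}+\|\delta\eta\|_{\rm pl}$. We claim that, for large $\lambda$,
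\begin{equation}\label{lip}
|\delta\mathcal N_1|_{2,\cH}+|\delta\mathcal N_2|_{2,H^{5/2}}\lesssim\lambda^{-1/2}\,\mathfrak d .
\end{equation}
Given \eqref{lip} and \eqref{hyp2}, Proposition \ref{prop-lin} with the sources \eqref{sources} defines a contraction of $\mathcal S$ into itself for large $\lambda$. Its fixed point is the required solution. It remains to prove \eqref{lip}.

\medskip
{\em Step 1: the geometry.} By \eqref{hyp1} and Lemma \ref{lem-gain}, $|h^a-h_0|_{\infty,H^5}\lesssim\lambda^{-1}$. With Lemma \ref{lem-plate}, this gives
$$
|h-h_0|_{\infty,H^{9/2}}\lesssim\lambda^{-1/2},\qquad|\delta h|_{\infty,H^{9/2}}\lesssim\lambda^{-1/2}\mathfrak d .
$$
For large $\lambda$ we thus have $h\ge h_0/2$. The Neumann series for $1/h$ about $1/h_0$ converges for the algebra norm $|\cdot|_{\infty,H^{9/2}}$, so the same two bounds hold for $1/h-1/h_0$ and $\delta(1/h)$.

Let $\mathbf h=(z,1/h,h,\nabla_xh,\nabla_x^2h)$, and let $\mathbf h_0$ be the same list for $h_0$. By \eqref{prod1}, every polynomial $\mathsf c$ satisfies
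\begin{equation}\label{coef}
|\mathsf c(\mathbf h)-\mathsf c(\mathbf h_0)|_{\infty,\cH_\infty}\lesssim\lambda^{-1/2},\qquad|\delta\mathsf c(\mathbf h)|_{\infty,\cH_\infty}\lesssim\lambda^{-1/2}\mathfrak d .
\end{equation}
The term $f$ comes from a bounded trilinear map $(H^{9/2})^3\to H^{5/2}$ that commutes with translations. Leibniz's rule applies to such a map, and the proof of \eqref{prod1} gives $|\delta f(h)|_{\infty,H^{5/2}}\lesssim\lambda^{-1/2}\mathfrak d$. By \eqref{basic}, this term satisfies \eqref{lip}.

\medskip
{\em Step 2: the terms of highest order.} By \eqref{agmon}, the trace in $\mathcal N_2$ is controlled by the $\cH$ norms of $\nu\partial^\mu(\cK(h)-\cK_0)U$, $|\mu|\le1$. These functions, and the first two terms of $\mathcal N_1$, are finite sums of terms
\begin{equation}\label{type1}
\big(\mathsf c(\mathbf h)-\mathsf c(\mathbf h_0)\big)\partial_tU_i,\qquad\nu\big(\mathsf c(\mathbf h)-\mathsf c(\mathbf h_0)\big)\partial^\mu U_i\quad(|\mu|\le2),
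\end{equation}
and
\begin{equation}\label{type2}
\nu\big(\mathsf c(\mathbf h)\partial_x^\mu h-\mathsf c(\mathbf h_0)\partial_x^\mu h_0\big)U_i\quad(|\mu|=3).
\end{equation}
On $\mathcal S$ we have $|\partial_tU|_{2,\cH}+\nu|U|_{2,\cH^2}\lesssim1$, and the same norms of $\delta U$ are at most $\mathfrak d$. Hence \eqref{coef} and \eqref{prod1} prove \eqref{lip} for the terms \eqref{type1}.

\medskip
{\em Step 3: the transport terms.} Both $\cT(U,h)$ and the terms \eqref{type2} are polynomials in the entries of
$$
\mathbf w=\big(\mathbf h,\ \nabla_x^3h,\ \partial_th,\ \nabla_x\partial_th,\ U,\ XU,\ \mathfrak m(U,h)\big).
$$
Their coefficients are bounded in $|\cdot|_{*,\cH_\infty}$, uniformly in $\nu$ and $\lambda$. By \eqref{hyp1}, Step 1 and Lemma \ref{lem-hardy}, the list $\mathbf w^a$ of the approximate solution satisfies $|\mathbf w^a|_{*,\cH_\infty}\lesssim1$. We claim that
\begin{equation}\label{dw}
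\tn{\delta\mathbf w}\lesssim\varepsilon^{-1}\mathfrak d .
\end{equation}
For the entries that involve only $h$, Step 1 and Lemma \ref{lem-plate} bound the difference by $\mathfrak d$ in $|\cdot|_{*,H^2}$. For the velocity, the definition of the fluid norm gives $|\delta V|_{*,\cH}+|X\delta V|_{*,\cH}\lesssim\mathfrak d$. Moreover, \eqref{basic} and \eqref{agmon} give
\begin{equation}\label{key}
|\delta V|_{0,\cH_\infty}+|X\delta V|_{0,\cH_\infty}\lesssim\varepsilon^{-1}\big(|\delta V|_{\infty,\cH}+\sqrt\nu\,|\delta V|_{\infty,\cH^1}\big)\le\varepsilon^{-1}\mathfrak d .
\end{equation}
Finally, $\delta\mathfrak m=\mathfrak m(\delta V,\delta\eta)$ is estimated by Lemma \ref{lem-hardy}. This proves \eqref{dw}. Taking one of the two points to be $0$, we get $\tn{\mathbf w-\mathbf w^a}\lesssim1$ on $\mathcal S$.

Let $\mathsf p$ be one of these polynomials, and expand it about $\mathbf w^a$. Each term of $\delta\mathsf p(\mathbf w)$ is the product of a function bounded in $|\cdot|_{*,\cH_\infty}$, some entries of $\mathbf w-\mathbf w^a$ at the two points, and one entry of $\delta\mathbf w$. By \eqref{basic} and \eqref{prod2},
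$$
|\delta\mathsf p(\mathbf w)|_{2,\cH}\le\lambda^{-1/2}\varepsilon\,\tn{\delta\mathsf p(\mathbf w)}\lesssim\lambda^{-1/2}\mathfrak d .
$$
This completes the proof of \eqref{lip}.
\end{proof}

\subsection{The Euler-plate solution}

From now on, constants may depend on the data of Theorem \ref{theo-main}. Decrease $r$ so that $\|h_0\|_{r,H^7}+\|h_1\|_{r,H^7}<\infty$. We apply Proposition \ref{prop-nl} with $\nu=0$, $\rho_0=\rho_E:=\min(\bar\rho,r/2)$, and
$$
U^a=U_0,\qquad P^a=0,\qquad h^a=h_0+th_1,\qquad V_0=0 .
$$
The pair $(U^a,h^a)$ is admissible by \eqref{data0}. The errors are $E_1=\cT(U_0,h^a)$ and $E_2=Lh^a+f(h^a)$. By Lemmas \ref{lem-hardy} and \ref{lem-prod}, the bounds \eqref{hyp1}-\eqref{hyp2} hold for all large $\lambda$, with $K$ independent of $\lambda$.

We obtain a solution $(U^0,P^0,h^0)$ of the Euler-plate system on an interval $[0,T_E]$. With $r_E=\rho_E/e$, it satisfies
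\begin{equation}\label{euler}
\sum_\kappa\frac{r_E^{|\kappa|}}{\kappa!}\Big(\big\|X^\kappa(U^0,h^0,1/h^0,\partial_th^0)\big\|_{L^\infty_tH^2}+\|X^\kappa\partial_tU^0\|_{L^2_tH^2}\Big)<\infty .
\end{equation}
With $r_E/2$ in place of $r_E$, this sum remains finite if we insert the weight $\jb\kappa$ and any fixed number of additional derivatives $X$.

\subsection{Uniform bounds for the viscous solutions}

Now let $0<\nu\le1$, $\rho_0=r_E/2$ and $\lambda\ge1/T_E$. Let $v_0,v_1$ be the traces of $U^0_\tau$ at $z=0$ and $z=1$, and let
$$
\chi(z)=z(1-z)^2e^{-z/\sqrt\nu}.
$$
Then $\chi'(0)=1$ and $\chi(0)=\chi(1)=\chi'(1)=0$. Define the divergence-free corrector
\begin{equation}\label{corr}
\begin{aligned}
U^b_\tau&=-v_0\,\chi'(z)-v_1\,\chi'(1-z),\\
U^b_d&=(\nabla_x\cdot v_0)\,\chi(z)-(\nabla_x\cdot v_1)\,\chi(1-z),
\end{aligned}
\end{equation}
and take
$$
U^a=U^0+U^b,\qquad P^a=P^0,\qquad h^a=h^0,\qquad V_0=U_0^\nu-U^a_{|t=0}.
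$$
The pair $(U^a,h^a)$ is admissible for $\nu>0$. The field $V_0$ is divergence-free and vanishes on $\partial\Omega$.

By \eqref{sector}, for complex $|s|\le\theta_0$,
$$
\big|\partial_z^i[\chi^{(l)}(z_s)]\big|\lesssim\nu^{(1-l-i)/2}e^{-z/(4\sqrt\nu)},\qquad l+i\le3,
$$
and the symmetric bound holds for $\chi^{(l)}(1-z_s)$. The exponential has norm $O(\nu^{1/4})$ in $L^2(0,1)$. Cauchy's estimate in $s$ and \eqref{euler} therefore give
\begin{equation}\label{corr-est}
|U^b|_{\infty,\cH_\infty}+|XU^b|_{\infty,\cH_\infty}\lesssim1,\qquad\|(U^b,0)\|_{\rm fl}+\|U^b_{|t=0}\|_{\rm in}\lesssim\nu^{1/4}.
\end{equation}
Together with \eqref{euler}, this proves \eqref{hyp1}. Since $2\rho_0<r$, the assumption \eqref{data} gives $\|V_0\|_{\rm in}\lesssim\nu^{1/4}$.

Subtracting the Euler-plate system, we find
$$
\begin{aligned}
E_1&=G(h^0)\partial_tU^b-\nu\cA(h^0)U^a+\cT(U^a,h^0)-\cT(U^0,h^0),\\
E_2&=\nu\big(\cK(h^0)U^a\big)_{|\Gamma}.
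\end{aligned}
$$
We have $|\partial_tU^b|_{2,\cH}+\nu|U^a|_{2,\cH^2}\lesssim\nu^{1/4}$. This bounds $E_2$ and the first two terms of $E_1$. Each term in the difference of the transport terms contains a factor $U^b$, $XU^b$ or $\mathfrak m(U^b,0)$. By \eqref{corr-est} and Lemma \ref{lem-hardy}, this factor is $O(\nu^{1/4})$ in $|\cdot|_{*,\cH}$, and the other factors are bounded in $|\cdot|_{*,\cH_\infty}$. Thus \eqref{hyp2} holds, with $K$ independent of $\nu$ and $\lambda$.

We fix $\lambda$ as in Proposition \ref{prop-nl}, and set $T=1/\lambda$ and $r_*=\rho_0/e$. For every $\nu\in(0,1]$ we obtain a strong solution on $[0,T]$ with
$$
U^\nu-U^0=U^b+V,\qquad P^\nu-P^0=Q,\qquad h^\nu-h^0=\eta .
$$
The estimates \eqref{main-est} and the bound on the pressure follow from \eqref{ball}, \eqref{corr-est} and Lemma \ref{lem-plate}. The bound on $\|U^\nu\|_{L^\infty}$ follows from \eqref{hyp1} and \eqref{key}.

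\subsection{Uniqueness}

Fix $\nu>0$; in this subsection constants may depend on $\nu$ and on the solutions. Let $(U,P,h)$ be the solution just constructed, and let $(\tilde U,\tilde P,\tilde h)$ be a strong solution with the same data. Put $V=\tilde U-U$, $\eta=\tilde h-h$, and
$$
\mathcal E=\int_\Omega G(\tilde h)V\cdot V+\int_\TT\big(|\partial_t\eta|^2+\alpha|\Delta_x\eta|^2+\beta|\nabla_x\eta|^2\big).
$$
Since $\eta$ has mean zero, $\mathcal E$ controls $\|\eta\|_{H^2}^2$. Subtract the two systems and test with $(V,\partial_t\eta)$. By \eqref{green}, the boundary terms cancel, and
$$
\begin{aligned}
\frac12\mathcal E'+\nu a_{\tilde h}(V,V)&\le\frac12\int_\Omega\partial_t[G(\tilde h)]V\cdot V-\int_\Omega(G(\tilde h)-G(h))\partial_tU\cdot V\\
&\quad-\int_\Omega\big(\cT(\tilde U,\tilde h)-\cT(U,h)\big)\cdot V\\
&\quad-\nu(a_{\tilde h}-a_h)(U,V)-\int_\TT(f(\tilde h)-f(h))\,\partial_t\eta .
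\end{aligned}
$$
The functions $U$ and $\partial_th$ are bounded, and $h,\tilde h$ are bounded in $H^4\subset W^{2,\infty}$. Since $\cH^2\subset W^{1,\infty}$ and $\cH\subset L^2_zL^\infty_x$, the function
$$
\omega(t)=1+\|U\|_{W^{1,\infty}}+\|\partial_tU\|_{L^2_zL^\infty_x}+\|\tilde U\|_{L^\infty}+\|\partial_t\tilde h\|_{W^{1,\infty}}
$$
belongs to $L^2(0,T)$.

We split the transport term at $\cT(U,\tilde h)$. First,
$$
\|\cT(\tilde U,\tilde h)-\cT(U,\tilde h)\|_{L^2}\le C\omega\|V\|_{H^1}.
$$
Second, $\cT(U,\tilde h)-\cT(U,h)$ is bounded in $L^2$ by $C\omega\mathcal E^{1/2}$, except for terms of the form $\phi\,U_i\,\nabla_x\partial_t\eta$ with $\phi$ uniformly Lipschitz in space. In those terms we integrate by parts in $x$. Finally, $\|f(\tilde h)-f(h)\|_{L^2}\le C\|\eta\|_{H^2}$.

The whole right side is thus at most $C\omega\,\mathcal E^{1/2}(\|V\|_{H^1}+\mathcal E^{1/2})$. Coercivity of $a_{\tilde h}$ gives $\mathcal E'\le C\omega^2\mathcal E$, so $\mathcal E=0$ by Gronwall's lemma. The equations \eqref{sys} then give $\tilde P=P$. This completes the proof of Theorem \ref{theo-main}.

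\subsection{The inviscid limit}

We turn to Theorem \ref{theo-limit}. Let
$$
w=u^\nu\circ\Phi_{h^\nu}-u^0\circ\Phi_{h^0}=B(h^\nu)(U^\nu-U^0)+\big(B(h^\nu)-B(h^0)\big)U^0 .
$$
For each $t\in[0,T]$, Theorem \ref{theo-main} gives
\begin{equation}\label{w-est}
\|w\|_{L^2}\le C\nu^{1/4},\qquad\|w\|_{H^1}\le C\nu^{-1/4},\qquad\|w\|_{L^\infty}\le C .
\end{equation}
The $L^q$ bound follows by interpolation. The maps $\Phi_{h^\nu}$ are uniformly bi-Lipschitz, and $u^\nu$ vanishes on the bottom. Hence $\|\nabla u^\nu\|_{L^2(\Omega_{h^\nu})}$ is comparable to $\|u^\nu\circ\Phi_{h^\nu}\|_{H^1}$, which differs from $\|w\|_{H^1}$ by at most $C$. This gives the upper bound on the dissipation.

On $\partial\Omega$, the no-slip condition gives $w_\tau=-u^0_\tau\circ\Phi_{h^0}$. The trace inequality therefore yields
$$
S(t)\le C\|w\|_{L^2}\|w\|_{H^1}.
$$
Combining this with each of the first two bounds in \eqref{w-est}, we find
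$$
\|w\|_{L^2}\ge cS(t)\nu^{1/4},\qquad\|w\|_{H^1}\ge cS(t)\nu^{-1/4}.
$$
These imply the two lower bounds, and Theorem \ref{theo-limit} is proved.

\end{document}
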